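\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Constructions of Batch Codes via Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskii and Vorobyev used random subsets of lines in an affine plane to obtain binary $k$-batch codes of dimension $n$ and redundancy $O(k^{3/2}\sqrt n\log n)$, for $k=o(n^{1/3}/\log n)$. We give a short proof of this bound for all $k\le n$ that needs no geometry: split the information bits into blocks at random, repeat several times, and store the parity of every block. The same decoding rule and one polynomial identity yield their explicit bound. A separate argument removes the factor $\log n$ when $\log n\le k\le n^{1/3}$.
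\end{abstract}

\section{Introduction}
A batch code stores data so that any $k$ requests, repeated ones included, can be answered from disjoint parts of the storage. Ishai et al.~\cite{IKOS} introduced these codes to spread the load among servers and to speed up private information retrieval. We consider the primitive binary case, in which a server holds one bit. The problem is to make the number of additional servers small.

\subsection{Notation}
We write $[n]$ for $\{1,\ldots,n\}$ and $\F_q$ for the field with $q$ elements.

\begin{definition}
Consider a linear encoding of $n$ information bits into $N$ bits. A set of codeword positions is a \emph{recovering set} for an information bit if, in every codeword, the bits in these positions add up to it. The encoding is a \emph{$k$-batch code} if any $k$ information bits, not necessarily distinct, have $k$ pairwise disjoint recovering sets, one for each request.
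\end{definition}

The smallest redundancy $N-n$ of such a code is denoted by $r_B(n,k)$. Our codes are systematic, that is, they consist of the information bits followed by parity bits.

\subsection{Related Work}
Batch codes have been built from graphs without short cycles~\cite{RSDG}, from diagonals of arrays and multiplicity codes~\cite{AY}, and from lifted codes~\cite{HPPVY}. The following bounds are relevant here:
\begin{enumerate}
\item $r_B(n,k)=O(\sqrt n\log n)$ for fixed $k$~\cite{VY};
\item $r_B(n,k)=O(k^{3/2}\sqrt n\log n)$ for $k=o(n^{1/3}/\log n)$ \cite[Theorem~1]{PV};
\item $r_B(q^{2\ell+1},k)\le \ell kq^{\ell+1}$ for a prime power $q$ and $k\le q/\ell^2$, by an explicit code~\cite[Theorem~3]{PV};
\item systematic linear $k$-batch codes with $k\ge3$ have redundancy $\Omega(\sqrt{nk})$~\cite{LW}.
\end{enumerate}

The proof of 2) in~\cite{PV} samples lines of an affine plane and then points on those lines. It controls the sample by Chernoff bounds, analyzes a greedy decoder conditioned on its earlier choices, and takes a union bound over all batches. The later treatments known to us also work in the plane~\cite{PPV,KE,KWZ}. In particular, Kong and Elishco~\cite{KE} adapt the argument to remove the factor $\log n$ for batches with at most $k/(8\ln n)$ distinct bits.

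The proof of 3) goes through families of subspaces that are now called almost affinely disjoint~\cite{LPVW}. The simplest treatment of these families that we know is due to Ar{\i}kan, Otal and \"Ozbudak~\cite{AOO}, who describe them by multiplication of polynomials.

\subsection{Our contribution}
We prove both theorems of~\cite{PV} from scratch, in the wider ranges shown in Table~\ref{tab}.

\begin{table}[h]
\caption{Bounds Proved in This Paper}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Result & Range & Redundancy\\
\hline
Theorem~\ref{th:random} (random) & $k\le n$ & $O(k^{3/2}\sqrt n\log n)$\\
\hline
Theorem~\ref{th:nolog} (random) & $k\le n^{1/3}$ & $O(k^{3/2}\sqrt n+k\sqrt{n\log n})$\\
\hline
Theorem~\ref{th:explicit} (explicit) & $k\le q/\ell$ & $\ell kq^{\ell+1}$, $n=q^{2\ell+1}$\\
\hline
\end{tabular}
\end{table}

The main point is the proof of Theorem~\ref{th:random}. It replaces the plane by random partitions and checks only a condition on pairs of bits. Thus it never examines a batch or a run of the decoder, and its only probabilistic tool is the union bound.

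For Theorem~\ref{th:explicit} the gain over the literature is modest. Up to a change of coordinates, the code comes from the family in~\cite[Remark~3.3]{AOO}, where its earlier history is given and where counting roots is already observed to suffice. We shorten the route from this family to the batch property to one identity.

Theorem~\ref{th:nolog} is a by-product that appears to be new. The other two proofs do not use it.

\subsection{Outline}
Section~\ref{sec:random} defines the codes and treats random partitions. Section~\ref{sec:explicit} gives explicit partitions, and Section~\ref{sec:conclusion} lists open questions. The Appendix contains the proof of Theorem~\ref{th:nolog}.

\section{Random Construction of Batch Codes}\label{sec:random}
All our codes have the following form, as do the array codes of~\cite{AY} and the explicit codes of~\cite{PV}.

\begin{construction}\label{con}
Index the information bits $x_z$ by a set $P$ of $n$ \emph{points}. Let $A$ be a set of $m$ \emph{labels}, and let $S$ be a set of size $s$. For each $a\in A$ choose a map $h_a\colon P\to S$; its fibers partition $P$ into \emph{blocks}. Append the $ms$ parity bits
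$$
y_{a,\sigma}:=\sum_{z:\,h_a(z)=\sigma}x_z,\qquad a\in A,\ \sigma\in S.
$$
\end{construction}

Let $R_a(u)$ consist of the positions of $y_{a,h_a(u)}$ and of all $x_z$ with $z\ne u$ and $h_a(z)=h_a(u)$. This is a recovering set for $x_u$. For $b\neq a$, the sets $R_a(u)$ and $R_b(v)$ use different parity bits. So they meet if and only if
\begin{equation}\label{eq:meet}
h_a(z)=h_a(u),\ \ h_b(z)=h_b(v)\ \text{ for some } z\notin\{u,v\}.
\end{equation}

The next lemma is the usual greedy rule. It appears in~\cite{RSDG} for $L=1$ and in the proof of~\cite[Lemma~2]{PV}, and it is studied in general in~\cite{DHRST}.

\begin{lemma}\label{lem}
Let $m=kL$ with $L\ge1$. Suppose that for all $u,v\in P$, equal or not, and all $a\in A$, the set $R_a(u)$ meets $R_b(v)$ for at most $L$ labels $b$. Then Construction~\ref{con} is a $k$-batch code.
\end{lemma}
\begin{proof}
Serve the requests one at a time. When $x_v$ is requested, the sets already chosen rule out $R_b(v)$ for at most $(k-1)L<m$ labels $b$. Use any remaining label.
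\end{proof}

Two random blocks of size $n/s$ meet with probability at most $n/s^2$. The lemma allows a fraction $1/k$ of conflicts, which suggests taking $s$ of order $\sqrt{kn}$.

\begin{theorem}\label{th:random}
For all $n\ge2$ and $k\ge1$,
$$
r_B(n,k)\le k\,\big\lceil \log_2(kn^2)\big\rceil\,\big\lceil4\sqrt{kn}\,\big\rceil .
$$
In particular, $r_B(n,k)=O(k^{3/2}\sqrt n\log n)$ for $k\le n$.
\end{theorem}
\begin{proof}
Put $L:=\lceil\log_2(kn^2)\rceil$, $m:=kL$ and $s:=\lceil4\sqrt{kn}\rceil$. Take independent uniformly random permutations $\pi_1,\ldots,\pi_m$ of $P=[n]$, and set
$$
h_a(z):=\pi_a(z)\bmod s .
$$
A point shares its block with at most $\lceil n/s\rceil-1\le(n-1)/s$ of the other $n-1$ points. By symmetry, two given distinct points share a block with probability at most $1/s$.

Fix $u,v,a$ and condition on $\pi_a$. This leaves at most $n/s$ candidates for $z$ in~\eqref{eq:meet}. Hence, for each $b\ne a$, the set $R_b(v)$ meets $R_a(u)$ with probability at most $n/s^2\le1/(16k)$. These events are independent, since they depend on different permutations $\pi_b$. The probability that $L$ or more of them occur is therefore at most
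$$
\binom{kL}{L}\frac1{(16k)^{L}}\le\frac{(ek)^L}{(16k)^L}<4^{-L}.
$$
There are $n^2kL\le L2^L<4^L$ triples $(u,v,a)$. So, for some choice of the permutations, every triple has at most $L-1$ conflicting labels $b\ne a$, and at most $L$ if we count $b=a$. Lemma~\ref{lem} gives a $k$-batch code of redundancy $ms$.
\end{proof}

\begin{remark}
The random choice fails with probability at most $L2^{-L}$, and the hypothesis of Lemma~\ref{lem} can be tested in time polynomial in $n$ and $k$. Unlike the decoder in the proof of~\cite[Theorem~1]{PV}, ours does not need to see the whole batch in advance.
\end{remark}

The logarithm pays for bounding the conflicts of each label $a$ separately. Bounding them only on average gives more, at the price of the longer argument in the Appendix.

\begin{theorem}\label{th:nolog}
For $k\le n^{1/3}$,
$$
r_B(n,k)=O\big(k^{3/2}\sqrt n+k\sqrt{n\log n}\,\big).
$$
\end{theorem}

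\section{Explicit Construction of Batch Codes}\label{sec:explicit}
We now meet the hypothesis of Lemma~\ref{lem} with linear maps $h_a$.

\begin{theorem}\label{th:explicit}
Let $q$ be a prime power, and let $k,\ell$ be positive integers with $\ell k\le q$. Then there is an explicit $k$-batch code of dimension $n=q^{2\ell+1}$ and redundancy $\ell kq^{\ell+1}$.
\end{theorem}
\begin{proof}
Let $P$ consist of the $q^{2\ell+1}$ pairs $(f,g)$ of polynomials in $\F_q[X]$ with $\deg f<\ell$ and $\deg g\le\ell$. Choose $A\subseteq\F_q$ of size $\ell k$, and set
$$
h_a(f,g):=g+a(X+a)f .
$$
The values have degree at most $\ell$, so $s=q^{\ell+1}$.

Fix $u,v,a$ and put $D:=h_a(u)-h_a(v)$. Suppose that~\eqref{eq:meet} holds for some $b\ne a$, and write $z-v=(f,g)$. Then $h_a(f,g)=D$ and $h_b(f,g)=0$. Here $f\ne0$, as otherwise $g=0$ and $z=v$. Subtracting, we get
$$
D=(a-b)(X+a+b)f .
$$
Thus $D\ne0$, and $-a-b$ is a root of $D$.

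Consequently, if $D=0$, only the label $b=a$ can conflict. If $D\ne0$, then $R_a(u)$ and $R_a(v)$ come from different blocks and are disjoint, while the roots of $D$ account for at most $\ell$ labels $b\ne a$. Lemma~\ref{lem} applies with $L=\ell$.
\end{proof}

\begin{example}
Take $\ell=1$ and $q=k=3$, and write the point $(f,g_0+g_1X)$ as the string $fg_0g_1$. The blocks for $a=0,1,2$ are the lines of $\F_3^3$ with directions $100$, $122$ and $121$. Consider the batch $x_{000},x_{000},x_{022}$. Serve the first two requests by $R_0(000)$ and $R_1(000)$, whose points are $\{100,200\}$ and $\{122,211\}$. For $u=000$ and $v=022$ we have $D=X+1$, so the label $a$ rules out only $b=1-a$. The label $2$ remains, and $R_2(022)$, with points $\{110,201\}$, serves the third request.
\end{example}

\section{Conclusion}\label{sec:conclusion}
Both bounds of~\cite{PV} follow from one greedy rule applied to a family of partitions. The hypothesis of that rule is checked by a union bound in the random case and by counting roots in the explicit case. A factor of $k$ still separates $k^{3/2}\sqrt n$ from the lower bound of~\cite{LW}. For fixed $k$, Theorem~\ref{th:nolog} gives redundancy $O(\sqrt{n\log n})$, and we do not know whether $O(\sqrt n)$ is always attainable.

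\appendix
Here we borrow from~\cite{PV} the idea of using random parts of lines, and we replace the greedy rule by the standard local-lemma argument for independent transversals. We use the Lov\'asz local lemma in the following form~\cite[Ch.~5]{AS}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{th:nolog}]
Let $q$ be the least power of two with $q^2\ge n$. It suffices to encode $q^2$ bits, since the surplus bits can be set to zero and deleted. Put
$$
m:=12k+\big\lceil7\sqrt{k\log_2q}\,\big\rceil,\qquad c:=\big\lceil\sqrt{72k}\,\big\rceil,
$$
and $T:=\lceil m^2/(12k)\rceil$, so that $T\ge4\log_2q$. We may assume that $n$ is large, and then $m\le q$.

Take $P=\F_q^2$ and a set $A\subseteq\F_q$ of $m$ slopes. Choose colors $\chi_a(z)\in[c]$ uniformly and independently for all $a\in A$ and $z\in P$. Apply Construction~\ref{con} with
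$$
h_a(z):=\big(z_2-az_1,\ \chi_a(z)\big).
$$
The redundancy $mqc$ has the required order.

Fix $u,v\in P$ and condition on all colors of these points. For $a\ne b$, the line of slope $a$ through $u$ and the line of slope $b$ through $v$ cross at a single point $z$. Condition~\eqref{eq:meet} says that $z\notin\{u,v\}$, $\chi_a(z)=\chi_a(u)$ and $\chi_b(z)=\chi_b(v)$. A point $z\notin\{u,v\}$ determines the pair $(a,b)$. Hence these events are independent, and each has probability at most $c^{-2}$. The probability that $T$ or more of them occur is at most
$$
\binom{m^2}{T}c^{-2T}\le\Big(\frac{em^2}{Tc^2}\Big)^T\le\Big(\frac e6\Big)^T<2^{-T}\le q^{-4}.
$$
So we can fix the colors in such a way that fewer than $T$ occur for each of the $q^4$ pairs $(u,v)$. Including the $m$ pairs with $a=b$, the sets $R_a(u)$ and $R_b(v)$ then meet for at most $T-1+m\le m^2/(6k)$ pairs $(a,b)$.

Given requests $u_1,\ldots,u_k$, choose labels $a_1,\ldots,a_k\in A$ uniformly and independently. For $i<j$, the event that $R_{a_i}(u_i)$ meets $R_{a_j}(u_j)$ has probability at most $1/(6k)$. It is mutually independent of the events that involve neither $i$ nor $j$, and fewer than $2k$ events involve $i$ or $j$. Since $e\cdot2k/(6k)<1$, the local lemma provides labels for which all $k$ recovering sets are disjoint.
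\end{proof}
\end{document}
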